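\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mj}{\mathfrak j}
\newcommand{\md}{\mathfrak D}
\newcommand{\msp}{\mathfrak{sp}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

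\title[Harish-Chandra modules]{Simple Harish-Chandra modules over arbitrary finite dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mg$ be any finite dimensional complex Lie algebra. In this paper we classify the simple $\mg$-modules with finite dimensional weight spaces, in terms of Mathieu's cuspidal modules over simple Lie algebras. To each linear functional on the radical satisfying three explicit conditions we attach oscillator modules $N\otimes F(a)\otimes\C[\Gamma]$, where $N$ is a module over a Levi subalgebra, $F(a)$ is a module over a Weyl algebra and $\Gamma$ is a lattice. Using the orbit method, we show that every cuspidal $\mg$-module has this form, and we find all isomorphisms between these modules. The other simple modules are obtained by parabolic induction. The classification of Liu and Zhao for symplectic oscillator Lie algebras follows in a sharper form.
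\end{abstract}

\maketitle

\section{Introduction}

The symmetry algebras of mathematical physics, among them the Schr\"odinger, conformal Galilei, Euclidean and symplectic oscillator algebras, often have a large radical. Their weight modules have mostly been studied one family at a time, by computations that depend on the structure of the radical.

A module with finite dimensional weight spaces is called a Harish-Chandra module. For the symplectic oscillator algebra $\msp_{2n}\ltimes H_n$, where $H_n$ is the Heisenberg algebra, Liu and Zhao \cite[Theorems 14 and 15]{LZ} proved that a simple Harish-Chandra module is either killed by $H_n$ or is a tensor product, of one of three kinds, of an $\msp_{2n}$-module and a module over a Weyl algebra.

In this paper we classify the simple Harish-Chandra modules over \emph{every} finite dimensional complex Lie algebra $\mg$. Nothing is assumed about the radical, and $\mg$ need not be algebraic.

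Among finite dimensional Lie algebras, classifications were known for reductive algebras \cite{Fe,M}, Schr\"odinger algebras \cite{D,LLW}, conformal Galilei algebras in one space dimension \cite{LMZ1}, the ageing algebra \cite{LMZ2}, current algebras such as the Takiff algebras \cite{La}, and symplectic oscillator algebras \cite{LZ}. The reduction to cuspidal modules by parabolic induction is due to Fernando \cite{Fe} and Futorny \cite{Fu}, and was carried beyond reductive Lie algebras by Dimitrov, Mathieu and Penkov \cite{DMP}. What is new here is the determination of the cuspidal modules for an arbitrary radical. To our knowledge this had not been done even for solvable $\mg$.

Here is the plan of the paper. Section \ref{sec2} fixes notation and replaces the radical by a nilpotent Lie algebra $\mn$.

In Section \ref{sec3} we single out the admissible functionals $f\in\mn^*$ (Definition \ref{adm}), construct from them simple modules $E(f,a,N)$ (Proposition \ref{simple}), and decide when two of these are isomorphic (Proposition \ref{iso}). The construction extends the oscillator constructions of \cite[Theorems 1 and 3]{LMZ1} and \cite[Proposition 3]{LZ}. Splitting off a representation of a nilpotent ideal in this way is an idea from Mackey theory, see \cite{Du}.

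The classification is in Section \ref{sec4}. Theorem \ref{cusp} shows that the modules $E(f,a,N)$ include all cuspidal modules. Theorem \ref{main} lists all simple Harish-Chandra $\mg$-modules and the isomorphisms between them. The only classification of Harish-Chandra modules that enters the list as an ingredient is that of the cuspidal modules over simple Lie algebras \cite{M}. Corollary \ref{jacobi} returns to $\msp_{2n}\ltimes H_n$. There \cite[Theorem 15(c)]{LZ} gives a necessary form for the modules of the third kind, and we determine exactly which modules occur.

All vector spaces are over $\C$. We write $\Z_+$ for the set of nonnegative integers, $\C^*$ for the group of nonzero complex numbers, and $U(\mathfrak a)$ for the enveloping algebra of a Lie algebra $\mathfrak a$.

\section{Definitions and notations}\label{sec2}

\subsection{Root space decomposition of $\mg$}
Let $\mg$ be a finite dimensional Lie algebra with radical $\mr$, and let $\mh$ be a Cartan subalgebra, that is, a nilpotent self-normalizing subalgebra. For a $\mg$-module $M$ and $\lambda\in\mh^*$ put
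$$M_\lambda=\{v\in M\mid \text{for each } h\in\mh,\ (h-\lambda(h))^kv=0\text{ for } k\gg0\}.$$
Then $\mg=\mh\oplus\bigoplus_{\alpha\in\Delta}\mg_\alpha$, where $\mh=\mg_0$ and $\Delta$ is the set of nonzero roots, and $\mg_\alpha M_\lambda\subset M_{\lambda+\alpha}$. We fix a total order on the set $\Delta$. Put
$$Q=\Z\Delta,\qquad Q_\R=Q\otimes_\Z\R,\qquad T=\Hom(Q,\C^*).$$
The Lie algebra $\mg$ is $Q$-graded, so the torus $T$ acts on it by automorphisms.

We use two theorems of Mostow \cite{Mo}. First, a reductive group of automorphisms of $\mg$ stabilizes a Levi subalgebra. Second, the unipotent radical of a complex linear algebraic group has a reductive complement, and any two such complements are conjugate.

By the first theorem we can fix a graded Levi subalgebra $\ms$, with simple ideals $\ms^1,\dots,\ms^q$. Then $\mh=\ms_0\oplus\mr_0$. Since $\ms_0$ maps onto the image of $\mh$ in $\mg/\mr$, it is a Cartan subalgebra of $\ms$. The degrees occurring in $\ms$ vanish on $\mr_0$, and we identify the nonzero ones with the roots of $\ms$. Let $Q_i\subset Q$ be the root lattice of $\ms^i$.

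\subsection{Weight modules}
We call $M$ a \emph{Harish-Chandra module} if $M=\bigoplus_\lambda M_\lambda$ and every $M_\lambda$ is finite dimensional. Its support is $\Supp M=\{\lambda\mid M_\lambda\neq0\}$. Submodules and quotients inherit the decomposition. If $M$ is simple, then $\Supp M$ lies in one coset $\lambda+Q$. We then grade $M$ by giving $M_{\lambda+\gamma}$ the degree $\gamma$.

This definition covers the other usual conventions. Suppose that an $\ad$-diagonalizable abelian subalgebra, such as a Cartan subalgebra of a Levi subalgebra, acts diagonally on $M$ with finite multiplicities. Then $M$ is a Harish-Chandra module for any Cartan subalgebra of $\mg$ containing it.

\begin{defi}
A simple Harish-Chandra module is \emph{quasi-cuspidal} if its support is a finite union of cosets of a subgroup $Q'\subset Q$. It is \emph{cuspidal} if moreover $Q'$ has finite index in $Q$.
\end{defi}

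We will see in Subsection \ref{ghw} that a simple Harish-Chandra module is cuspidal exactly when it is not parabolically induced, so this is the usual notion. Over a simple Lie algebra, cuspidal modules exist only in types $A$ and $C$ \cite{Fe}, and they are classified in \cite{M}. Recall also that a simple Harish-Chandra $\ms$-module is a tensor product $N_1\otimes\dots\otimes N_q$ of simple Harish-Chandra $\ms^i$-modules.

\subsection{Generalized Verma modules}
For $\varphi\in Q_\R^*$, the sign of $\varphi$ on the degrees gives a decomposition
$$\mg=\mg^-_\varphi\oplus\mg^0_\varphi\oplus\mg^+_\varphi .$$
The subalgebra $\mg^0_\varphi$ has Cartan subalgebra $\mh$, so all our notions apply to it, with its own root lattice. For a simple Harish-Chandra $\mg_\varphi^0$-module $V$, let $\mg^+_\varphi V=0$ and form
$$U(\mg)\otimes_{U(\mg^0_\varphi\oplus\mg^+_\varphi)}V\cong U(\mg_\varphi^-)\otimes V.$$
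This is a Harish-Chandra module, because $U(\mg_\varphi^-)$ is finite dimensional in each $\varphi$-degree. Every proper submodule lies in the negative $\varphi$-degrees, so there is a unique simple quotient $L_\varphi(V)$.

\subsection{The nilpotent Lie algebra $\mn$}
The following is the nilshadow construction of \cite{AG}. The abelian Lie algebra $\mathfrak d=\Hom(Q,\C)$ acts on every $Q$-graded space. For $x\in\mg$, let $\bar x$ be its component in $\mr_0$ along $\ms\oplus\bigoplus_{\alpha\ne0}\mr_\alpha$. Define $D_x\in\mathfrak d$ by $D_x(\gamma)=\gamma(\bar x)$, and in $\mathfrak d\ltimes\mg$ put
$$x'=x-D_x,\qquad \mg'=\{x'\mid x\in\mg\},\qquad \mn=\{x'\mid x\in\mr\}.$$
Thus $x'=x$ if $x\in\ms$ or if $x$ is a root vector.

The graded ideal $[\mg,\mr]$ consists of $\ad$-nilpotent elements, so $D_x=0$ for $x\in[\mg,\mg]=\ms\oplus[\mg,\mr]$. Also every $D_x$ kills $\ms$. It follows that $\mg'$ and $\mn$ are graded ideals of $\mathfrak d\ltimes\mg$, and that $\mg'=\ms\ltimes\mn$. The Lie algebra $\mn$ is solvable and its homogeneous elements are $\ad$-nilpotent. By the theorems of Lie and Engel it is nilpotent.

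A graded $\mg$-module is a module over $\mathfrak d\ltimes\mg=\mathfrak d\ltimes\mg'$. Hence it is a graded $\mg'$-module, with the same graded submodules. For $\xi$ in the complex span of $\Delta$, the formula $\hat\xi(x')=\xi(\bar x)$ defines a character $\hat\xi$ of $\mg'$, which vanishes on $\ms$ and on all root vectors.

\subsection{Weyl algebras and primitive ideals}
Let $\md_m$ be the Weyl algebra with generators $t_j,\partial_j$ $(1\le j\le m)$, where $\md_0=\C$, and put $\theta_j=t_j\partial_j$. A $\md_m$-module is a \emph{weight module} if the $\theta_j$ act diagonally. The simple ones are the tensor products of $m$ modules of the forms
$$t^c\C[t^{\pm1}]\ \ (c\notin\Z),\qquad \C[t],\qquad \C[t^{\pm1}]/\C[t],$$
see \cite{FGM}. For $a\in(\C\setminus\Z)^m$ put $F(a)=t^a\C[t_1^{\pm1},\dots,t_m^{\pm1}]$.

For $f\in\mn^*$, let $\mn^f$ be the radical of the form $f([x,y])$ on $\mn$. A \emph{polarization} of $f$ is a subalgebra which is a maximal isotropic subspace. We need the following facts from \cite{Di}, valid for any finite dimensional nilpotent Lie algebra $\mn$.

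\begin{enumerate}[label=(D\arabic*)]
\item Every $f$ has a polarization $\mathfrak p$. The annihilator $I(f)$ of $U(\mn)\otimes_{U(\mathfrak p)}\C_f$ does not depend on $\mathfrak p$, and $f\mapsto I(f)$ induces a bijection from coadjoint orbits to primitive ideals (\S\S6.1, 6.2).
\item A proper ideal $J$ of $U(\mn)$ is primitive if the center of $U(\mn)/J$ is $\C$ (\S4.7).
\item If $\mn$ is an ideal of a finite dimensional Lie algebra and $M$ is a simple module over the latter, then the image of $U(\mn)$ in $\End M$ is a domain (3.3.4 and 3.7.2).
\item Every derivation of $\md_m$ is inner (4.6.8).
\end{enumerate}

\section{Oscillator modules}\label{sec3}

\subsection{Graded primitive quotients of $U(\mn)$}
The first lemma is the classical induction of Kirillov and Dixmier, with the degrees recorded.

\begin{lemma}\label{weyl}
Let $\mn$ be any finite dimensional nilpotent Lie algebra graded by an abelian group, and let $f\in\mn^*$ vanish in all nonzero degrees. Then the degrees of $\mn/\mn^f$, with multiplicities, can be listed as $\pm\nu_1,\dots,\pm\nu_m$. There is a degree preserving surjection $\pi_f:U(\mn)\to\md_m$ with kernel $I(f)$, where $\deg t_j=-\deg\partial_j=\nu_j$.
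\end{lemma}

\begin{proof}
We use induction on $\dim\mn$, the abelian case being clear. Let $\mathfrak c$ be the center. If $\mathfrak c\cap\ker f\ne0$, we factor out this graded ideal. Otherwise $\mathfrak c=\C z$ with $\deg z=0$ and $f(z)=1$.

Choose a homogeneous $y\notin\mathfrak c$ with $[\mn,y]\subset\mathfrak c$. Subtracting $f(y)z$, we may assume $f(y)=0$. Choose a homogeneous $x$ with $[y,x]=z$. The centralizer $\mk$ of $y$ is a graded ideal, and $\mn=\C x\oplus\mk$. Since $\mk$ is the orthogonal space of $y$, the restriction $f_1=f|_\mk$ satisfies $\mk^{f_1}=\mn^f\oplus\C y$. So the degrees of $\mn/\mn^f$ are those of $\mk/\mk^{f_1}$ together with $\pm\deg x$, and a polarization $\mathfrak p$ of $f_1$ is also one of $f$.

Let $V=U(\mk)\otimes_{U(\mathfrak p)}\C_{f}$. By induction the image of $U(\mk)$ in $\End V$ is $\md_{m-1}$. The induced $\mn$-module is $\bigoplus_i x^i\otimes V=\C[t]\otimes V$. On it $x$ acts as $t\otimes1$, and $u\in\mk$ acts as
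$$\sum_{i\ge0}\frac1{i!}\,\partial^i\otimes\pi_{f_1}\big((-\ad x)^iu\big).$$
In particular $y$ acts as $\partial\otimes1$. By descending induction on $i$, the image of $U(\mn)$ contains every $1\otimes\pi_{f_1}((\ad x)^iu)$. So this image is $\md_1\otimes\md_{m-1}$. The formulas preserve degrees if $\deg t=\deg x$.
\end{proof}

From now on $\mn$ is the Lie algebra attached to $\mg$. For $f\in\mn^*$ put
$$\Sigma_f=\{\alpha\in Q\mid f(\mn_\alpha)\neq0\},\qquad \Gamma_f=\Z\Sigma_f.$$
Lemma \ref{weyl} applies to the grading by $Q/\Gamma$ for any subgroup $\Gamma\supset\Gamma_f$.

\begin{lemma}\label{cone}
Let $\Gamma_f\subset\Gamma\subset Q$, and suppose that $\nu_1,\dots,\nu_m\in Q/\Gamma$ are linearly independent over $\Z$. Let $\gamma\in\Gamma$.
\begin{enumerate}[(a)]
\item If $x\in\mn_\gamma$, then $\pi_f(x)=f(x)$.
\item If $\pi_f(u)\ne0$ for some $u\in U(\mn)_\gamma$, then $\gamma$ lies in the convex cone in $Q_\R$ generated by $\Sigma_f$.
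\end{enumerate}
\end{lemma}

\begin{proof}
By independence, the degree zero part of $\md_m$ is $\C[\theta]=\C[\theta_1,\dots,\theta_m]$.

(a) Write $\pi_f(x)=p(\theta)$. With $e_j$ the standard basis of $\Z^m$, we have
$$(\ad p(\theta))^k\,t_j=t_j\big(p(\theta+e_j)-p(\theta)\big)^k.$$
Since $\ad x$ is locally nilpotent on $U(\mn)$, the polynomial $p$ is constant. The space $\mn/\mn^f$ has no component of degree zero, so $x\in\mn^f$. Thus $x$ lies in every polarization, and it acts on the generator of the induced module by $f(x)$. Hence $p=f(x)$.

(b) Suppose not. Then there is a homomorphism $\delta:Q\to\Z$ with $\delta\ge0$ on $\Sigma_f$ and $\delta(\gamma)<0$. For $c\in\C^*$ define $\tau_c\in T$ by $\tau_c(\alpha)=c^{\delta(\alpha)}$. Then $f\circ\tau_c$ depends polynomially on $c$.

Choose $\psi:Q/\Gamma\to\Z$ with all $\psi(\nu_j)<0$, and write $\mn=\mn^-\oplus\mathfrak b$, where $\mn^-$ is the part of negative $\psi$-degree and $\mathfrak b$ the part of nonnegative $\psi$-degree. Let $\mn$ act on $\C[t_1,\dots,t_m]$ through $\pi_f$. All nonconstant monomials have negative $\psi$-degree. Together with (a), this gives $x\cdot1=f(x)$ for $x\in\mathfrak b$. Hence $\C[t_1,\dots,t_m]$, with the action $\pi_f\circ\tau_c$, is a $\psi$-graded quotient of
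$$V_c=U(\mn)\otimes_{U(\mathfrak b)}\C_{f\circ\tau_c}\cong U(\mn^-).$$

Write $\pi_f(u)=p(\theta)$, and choose $k\in\Z_+^m$ with $p(k)\ne0$. In this quotient $u$ acts on $t^k$ by $c^{\delta(\gamma)}p(k)$. So this number is an eigenvalue of $u$ on the component of $V_c$ of $\psi$-degree $\sum_j k_j\psi(\nu_j)$. That component is finite dimensional, and in a PBW basis the matrix of $u$ on it has entries polynomial in $c$. Its eigenvalues therefore stay bounded as $c\to0$. This contradicts $\delta(\gamma)<0$.
\end{proof}

\subsection{Admissible functionals}

\begin{defi}\label{adm}
A functional $f\in\mn^*$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[(a)]
\item $f([\ms,\mn])=0$.
\item The set $\Sigma_f$ generates $\Gamma_f$ as a monoid.
\item If $\pm\nu_1,\dots,\pm\nu_m$ are the degrees of $\mn/\mn^f$ in $Q/\Gamma_f$, with multiplicities, then $\nu_1,\dots,\nu_m$ are linearly independent over $\Z$.
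\end{enumerate}
\end{defi}

Let $f$ be admissible. Let $\beta_j$ be the smallest root whose class is $\nu_j$ or $-\nu_j$, and renumber so that $\beta_1<\dots<\beta_m$. After substitutions $t_j\mapsto\partial_j$, $\partial_j\mapsto-t_j$, we may assume that $\nu_j=\beta_j+\Gamma_f$. The component of $\md_m$ of degree $\nu_j$ is $t_j\C[\theta]$, and its only generators over $\C[\theta]$ are the nonzero multiples of $t_j$. So $\pi_f$ is now unique up to rescalings $t_j\mapsto c_jt_j$, $\partial_j\mapsto c_j^{-1}\partial_j$. These fix the $\theta_j$ and the isomorphism class of every simple weight module, so they will not matter.

By (a) the ideal $I(f)$ is $\ms$-stable, so $\ms$ acts on $\md_m$ by derivations. By (D4) and $H^1(\ms,\C)=H^2(\ms,\C)=0$, the map $\pi_f$ extends uniquely to a homomorphism $U(\mg')\to\md_m$. By uniqueness, the extension commutes with the action of $\Hom(Q/\Gamma_f,\C^*)$, so it preserves degrees.

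Call $\ms^i$ \emph{active} if it acts nontrivially on $\mn/\mn^f$. By (a), $\Gamma_f$ vanishes on $\ms_0$. So $\ms^i$ is inactive exactly when all $\beta_j$ vanish on $\ms^i_0$, and this holds exactly when $\pi_f(\ms^i)=0$. Put $P_f=\Gamma_f\oplus\Z\beta_1\oplus\dots\oplus\Z\beta_m$. Then
\begin{equation}\label{direct}
Q_i\subset P_f\ \text{ for active }\ms^i,\qquad\text{and the sum }\ P_f+\sum_{\ms^i\text{ inactive}}Q_i\ \text{ is direct}.
\end{equation}
The first claim holds because $\pi_f$ is injective on an active ideal. The second follows by restricting to the Cartan subalgebras of the inactive ideals.

Let $\C[\Gamma_f]$ be the group algebra, with basis $e^\gamma$. Grade $\md_m\otimes\C[\Gamma_f]$ by $Q$, with $\deg t_j=-\deg\partial_j=\beta_j$ and $\deg e^\gamma=\gamma$. The map $e^\gamma\mapsto1$ sends its component of degree $\alpha$ bijectively onto the component of $\md_m$ of degree $\alpha+\Gamma_f$. So $\pi_f$ lifts uniquely to a $Q$-graded homomorphism
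$$\Pi_f:U(\mg')\to\md_m\otimes\C[\Gamma_f].$$
By Lemma \ref{cone}(a),
\begin{equation}\label{central}
\Pi_f(x)=f(x)e^\gamma\qquad(x\in\mn_\gamma,\ \gamma\in\Gamma_f).
\end{equation}
By (b), $\Pi_f(U(\mn))$ contains $\C[\Gamma_f]$, so it is all of $\md_m\otimes\C[\Gamma_f]$. We thus obtain a surjective homomorphism
$$\Phi_f:U(\mg')\to U(\ms)\otimes\md_m\otimes\C[\Gamma_f],\qquad y+x\mapsto y\otimes1+1\otimes\Pi_f(y+x),$$
where $y\in\ms$ and $x\in\mn$.

Let $\tau\in T$, and let $\chi$ be a character of $\mg'$ vanishing on all root vectors. Then $f\circ\tau$ and $f+\chi$ are admissible, with the same $\Gamma_f$, the same $\beta_j$ and the same active ideals. By (D1) we may take
\begin{equation}\label{twist}
\pi_{f\circ\tau}=\pi_f\circ\tau,\qquad \pi_{f+\chi}(x)=\pi_f(x)+\chi(x)\quad(x\in\mg').
\end{equation}

\subsection{The modules $E(f,a,N)$}
Let $f$ be admissible, $F$ a simple weight $\md_m$-module, and $N$ a simple Harish-Chandra $\ms$-module. Then $\mg'$ acts through $\Phi_f$ on
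$$E(f,F,N)=N\otimes F\otimes\C[\Gamma_f].$$
Let $D_x$ act on $v\otimes t^b\otimes e^\gamma$ by the scalar $\sum_jb_j\beta_j(\bar x)+\gamma(\bar x)$. These operators commute, and $[D_x,\Phi_f(y)]=\alpha(\bar x)\Phi_f(y)$ for $y\in\mg'_\alpha$. So the rule $x=x'+D_x$ makes $E(f,F,N)$ a $\mg$-module. Explicitly, $\ms$ and the root vectors act through $\Phi_f$, and $x\in\mr_0$ acts on $v\otimes t^b\otimes e^\gamma$ by
\begin{equation}\label{r0}
f(x')+\sum_jb_j\beta_j(x)+\gamma(x).
\end{equation}
For $h\in\ms_0$, the element $\pi_f(h)-\sum_j\beta_j(h)\theta_j$ is central in $\md_m$, hence a scalar. Thus $\mh$ acts diagonally. If $v\in N_\mu$, then $v\otimes t^b\otimes e^\gamma$ has weight
\begin{equation}\label{wt}
\kappa+\mu+\sum_jb_j\beta_j+\gamma,
\end{equation}
where $\mu$ is extended by zero on $\mr_0$, and $\kappa\in\mh^*$ depends only on $f$.

\begin{defi}\label{triple}
An \emph{admissible triple} $(f,a,N)$ for $\mg$ consists of an admissible $f$, a vector $a\in(\C\setminus\Z)^m$, and a simple $\ms$-module $N=N_1\otimes\dots\otimes N_q$ such that
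\begin{enumerate}[(a)]
\item $N_i$ is finite dimensional if $\ms^i$ is active;
\item $N_i$ is finite dimensional or cuspidal if $\ms^i$ is inactive.
\end{enumerate}
We then write $E(f,a,N)=E(f,F(a),N)$. The triple has \emph{full rank} if
$$\rank Q=\rank\Gamma_f+m+\sum_{N_i\ \mathrm{cuspidal}}\rank\ms^i .$$
\end{defi}

\begin{prop}\label{simple}
For every admissible triple, $E(f,a,N)$ is a quasi-cuspidal simple Harish-Chandra module. It is cuspidal if and only if the triple has full rank.
\end{prop}

\begin{proof}
Since $\mn_0$ acts by scalars, a $\mg$-submodule is stable under $\mg'$, and hence under $U(\ms)\otimes\md_m\otimes\C[\Gamma_f]$. The $U(\ms)\otimes\md_m$-module $N\otimes F(a)$ is simple, with endomorphism ring $\C$. So the submodule is $N\otimes F(a)\otimes I$ for an ideal $I$ of $\C[\Gamma_f]$. By \eqref{wt} the ideal $I$ is graded, so it is zero or the whole algebra. This proves simplicity.

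The weight \eqref{wt} determines the weights of the cuspidal $N_i$, by restriction to $\ms^i_0$. There are finitely many choices for the weights of the other $N_i$, and each choice determines $b$ and $\gamma$. So the weight spaces are finite dimensional. The support is a finite union of cosets of a subgroup of finite index in $P_f\oplus\bigoplus_{N_i\text{ cuspidal}}Q_i$. The remaining claims follow.
\end{proof}

\begin{prop}\label{iso}
Two admissible triples satisfy $E(f,a,N)\cong E(\tilde f,\tilde a,\tilde N)$ if and only if
$$\tilde f=f\circ\tau+\hat\gamma\ \text{ for some }\tau\in T,\ \gamma\in\Gamma_f,\qquad \tilde a-a\in\Z^m,\qquad \tilde N\cong N.$$
\end{prop}

\begin{proof}
The module $E(f,a,N)$ is the tensor product of the $\mg/\mr$-module $N$ and the $\mg$-module $F(a)\otimes\C[\Gamma_f]$. By \eqref{twist}, replacing $f$ by $f\circ\tau$ twists the second factor by $\tau$, and a graded module is isomorphic to such a twist. By \eqref{twist} and \eqref{r0}, multiplication by $e^\gamma$ is an isomorphism $E(f+\hat\gamma,a,N)\to E(f,a,N)$. So the conditions are sufficient.

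Conversely, identify the two modules by an isomorphism. We get two representations of $\mg'$ on one space. They agree on $\ms$ and on the root vectors, and $\mn_0$ acts by the scalars $f$ and $\tilde f$ respectively. Their difference $\chi$ is scalar valued, so it is a character of $\mg'$. It vanishes on the root vectors.

In particular $U(\mn)$ has the same image in both representations. The center of this image is $\C[\Gamma_f]$, and $e^\gamma$ shifts weights by $\gamma$. Hence $\Gamma_{\tilde f}=\Gamma_f$, and the two operators called $e^\gamma$ differ by a factor $\tau(\gamma)$. Here $\tau$ is a character of $\Gamma_f$, which we extend to $Q$. Now \eqref{central} gives $\tilde f=f\circ\tau+\chi$.

By the first paragraph we may assume that $\tilde f=f+\chi$, with $\pi_{\tilde f}$ as in \eqref{twist}. The images of $\ms$ and of the root vectors generate $U(\ms)\otimes\md_m\otimes\C[\Gamma_f]$, so the isomorphism is linear over this algebra. Therefore $\tilde N\cong N$ and $\tilde a-a\in\Z^m$. Moreover $N\otimes t^a\otimes1$ is mapped into $\tilde N\otimes t^a\otimes\C[\Gamma_f]$. Comparing the eigenvalues \eqref{r0}, we get $\chi=\hat\gamma$ for some $\gamma\in\Gamma_f$.
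\end{proof}

\noindent{\bf Remark:} The nilradical need not act through a Heisenberg algebra. For $d\ge1$, let $\mg$ be spanned by the operators $t\partial_t$, $u\partial_u$, $\partial_t$ and $t^iu^{\pm1}$ $(0\le i\le d)$. Let $f$ take the value $1$ on $u$ and $u^{-1}$, and $0$ on the other listed root vectors. Then $f$ is admissible, with $\Gamma_f\cong\Z$ and $m=1$. It gives the cuspidal modules $t^au^b\C[t^{\pm1},u^{\pm1}]$, on which the nilradical, of class $d+1$, acts faithfully.

\section{Classification of simple Harish-Chandra $\mg$-modules}\label{sec4}

\subsection{Generalized highest weight modules}\label{ghw}
The arguments of this subsection follow \cite{Fe,DMP}. We prove the statements in the form we need.

Let $M$ be a simple Harish-Chandra module. A root vector $x$ is $\ad$-nilpotent, so the vectors killed by a power of $x$ form a submodule. Thus $x$ acts either injectively or locally nilpotently. Call $\alpha\in\Delta$ \emph{injective} if some $x\in\mg_\alpha$ acts injectively. Let $C_M\subset Q_\R$ be the convex cone generated by the injective roots. Through the grading of $M$, each $\varphi\in Q_\R^*$ defines a function on $\Supp M$, up to an additive constant.

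\begin{lemma}\label{top}
A functional $\varphi\in Q_\R^*$ is bounded above on $\Supp M$ if and only if $\varphi\le0$ on $C_M$. In this case $\varphi$ attains its maximum. The sum $\Top_\varphi M$ of the weight spaces where it does so is a simple $\mg^0_\varphi$-module, and $M\cong L_\varphi(\Top_\varphi M)$. Moreover $C_{\Top_\varphi M}=C_M\cap\ker\varphi$.
\end{lemma}

\begin{proof}
If $\varphi$ is positive on an injective root, it is not bounded above. Otherwise $\mg^+_\varphi$ has a basis acting locally nilpotently. By the PBW theorem, $U(\mg_\varphi^+)v$ is then finite dimensional for every $v$. So some nonzero homogeneous $w$ is killed by $\mg^+_\varphi$, and $M=U(\mg_\varphi^-)U(\mg_\varphi^0)w$. Hence $\varphi$ attains its maximum, and $\Top_\varphi M=U(\mg^0_\varphi)w$.

The same holds for every nonzero homogeneous $w\in\Top_\varphi M$. So $\Top_\varphi M$ is simple and $M\cong L_\varphi(\Top_\varphi M)$. Finally, by the dichotomy above, a root vector of $\mg_\varphi^0$ is injective on $M$ if and only if it is injective on $\Top_\varphi M$.
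\end{proof}

\begin{lemma}\label{qc}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $M$ is quasi-cuspidal.
\item Every $\varphi\in Q_\R^*$ which is bounded above on $\Supp M$ is also bounded below.
\item $C_M$ is a linear subspace.
\end{enumerate}
If they hold, then the dimensions of the weight spaces are bounded, and every injective homogeneous linear operator on $M$ is bijective.
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{top}. Assume (c), and let $Q'$ be the monoid generated by the injective roots. For $\alpha\in Q'$, the vector $-\alpha$ is a nonnegative rational combination of injective roots. So $-k\alpha\in Q'$ for some $k\ge1$, and $-\alpha=(k-1)\alpha-k\alpha\in Q'$. Thus $Q'$ is a group.

We have $\dim M_\lambda\le\dim M_{\lambda+\gamma}$ for $\gamma\in Q'$, so the dimension is constant on cosets of $Q'$. By Lemma \ref{top}, every $\varphi$ vanishing on $Q'$ is bounded on $\Supp M$. So the support consists of finitely many cosets. This proves (a) and the boundedness.

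The degree of an injective homogeneous operator must have finite order modulo $Q'$. A power of the operator then maps each weight space injectively to one of the same dimension. So the operator is bijective.
\end{proof}

If $\Supp M$ is a finite union of cosets of $Q'$, then Lemma \ref{top} shows that $C_M$ is the real span of $Q'$. Hence $M$ is cuspidal if and only if $C_M=Q_\R$, that is, if and only if $M$ is not of the form $L_\varphi(V)$ with $\varphi\ne0$.

\subsection{Quasi-cuspidal modules}
In this subsection $M$ is a quasi-cuspidal module. It is simple over $\mathfrak d\ltimes\mg$ and graded simple over $\mg'$. Let $B$ be the image of $U(\mn)$ in $\End M$, and let $Z$ be the center of $B$. Both are $Q$-graded algebras, on which $\ms$ acts locally finitely by commutators. By (D3), $B$ is a domain.

\begin{lemma}\label{center}
Every nonzero homogeneous element of $Z$ acts bijectively on $M$, and $\dim Z_\gamma\le1$ for all $\gamma\in Q$.
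\end{lemma}

\begin{proof}
For $z\in Z$ and $y\in\ms$ we have $[y,z]\in Z$, so
\begin{equation}\label{comm}
z^ky=yz^k-k[y,z]z^{k-1}.
\end{equation}
If $z$ is homogeneous, the vectors killed by a power of $z$ therefore form a graded $\mg'$-submodule. So $z$ is injective or locally nilpotent. The locally nilpotent elements of $Z$ form a subspace, since $Z$ is commutative. Let $P$ be the span of the homogeneous ones.

\noindent{\bf Claim:} $[\ms,P]\subset P$.

Let $y\in\ms$ be a root vector, and let $z\in P$ be homogeneous. If $y$ is locally nilpotent on $M$, then
$$\exp(cy)\,z\exp(-cy)=\sum_i\frac{c^i}{i!}(\ad y)^iz$$
is a locally nilpotent element of $Z$ for each $c\in\C$. The sum is finite, so its coefficient $[y,z]$ is locally nilpotent too.

Otherwise $y$ is bijective, by Lemma \ref{qc}. Then there is $v\ne0$ with $zyv=0$. Let $k\ge1$ be minimal with $z^kv=0$. By \eqref{comm}, $[y,z]$ kills the nonzero vector $z^{k-1}v$. So $[y,z]$ is not injective, and it lies in $P$. This proves the claim.

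Let $X\subset P$ be a finite dimensional graded $\ms$-submodule. For large $k$, the graded $\mg'$-submodule $\{v\in M\mid X^kv=0\}$ is nonzero, so it equals $M$. Since $B$ is a domain, $X=0$. Thus $P=0$, and Lemma \ref{qc} gives the first assertion.

If $z_1,z_2\in Z_\gamma$ and $z_1\ne0$, then $z_1^{-1}z_2$ has an eigenvalue $c$ on some weight space. So $z_2-cz_1$ is not injective, and it is zero.
\end{proof}

\begin{lemma}\label{degrees}
If $B_\alpha\ne0$, then $B_{-k\alpha}\ne0$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Since $B$ is a domain, $S=\{\alpha\mid B_\alpha\ne0\}$ is a finitely generated monoid. It is stable under the Weyl group of $\ms$, which acts on $Q$, because $B$ is a locally finite graded $\ms$-module. It suffices to show that the cone generated by $S$ is a subspace. Equivalently, we show that every $\varphi\in Q_\R^*$ with $\varphi\le0$ on $S$ vanishes on $S$.

Let $\bar\varphi$ be the average of $\varphi$ over the Weyl group. Then $\bar\varphi\le0$ on $S$, and $\bar\varphi$ vanishes on the roots of $\ms$. So $\mg^+_{\bar\varphi}$ lies in $\mn$ and acts by zero. By Lemmas \ref{top} and \ref{qc}, $\bar\varphi$ is bounded on $\Supp M$. If $\bar\varphi(\alpha)\neq0$, every element of $B_\alpha$ is therefore nilpotent, and so $B_\alpha=0$. Thus $\bar\varphi=0$ on $S$. On $S$ the function $\bar\varphi$ is an average of nonpositive functions, one of which is $\varphi$. Hence $\varphi=0$ on $S$.
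\end{proof}

The next proposition is the main step. Its first part uses the familiar passage from a graded module to a module graded by a quotient group, as in the theory of loop modules \cite{EK,MZ}.

\begin{prop}\label{functional}
There is an admissible $f\in\mn^*$ such that the annihilator of $M$ in $U(\mn)$ is the kernel of $\Pi_f|_{U(\mn)}$.
\end{prop}

\begin{proof}
\emph{Step 1: a primitive ideal.} Let $\Gamma$ be the group generated by the degrees occurring in $Z$. Let $\tilde Z\subset\End M$ be spanned by the operators $z_1^{-1}z_2$, with $z_1,z_2\in Z$ nonzero and homogeneous. By Lemma \ref{center}, $\tilde Z$ is commutative and has a one-dimensional component in each degree $\gamma\in\Gamma$. As $\Gamma$ is free, $\tilde Z$ has a homogeneous basis $z_\gamma$ with $z_\gamma z_\delta=z_{\gamma+\delta}$. Put $\tilde B=\tilde ZB$. Its homogeneous elements have the form $z^{-1}b$ with $z\in Z$ and $b\in B$, so its center is $\tilde Z$.

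Let $\mathfrak m$ be the ideal of $\tilde Z$ generated by all $z_\gamma-1$, and put
$$W=\tilde B/\mathfrak m\tilde B,\qquad \bar M=M/\mathfrak mM.$$
These are graded by $Q/\Gamma$. Since graded $\tilde Z$-modules are free, each projection maps the component of degree $\alpha$ bijectively onto that of degree $\alpha+\Gamma$. In particular $\bar M$ is a nonzero graded $W$-module with components of bounded dimension. Also, a homogeneous central element of $W$ lifts to a central element of $\tilde B$, so the center of $W$ is $\C$. The map $U(\mn)\to W$ is onto. By (D2) its kernel $J$ is primitive.

\emph{Step 2: the functional.} The ideal $J$ is stable under the reductive group $K=\Hom(Q/\Gamma,\C^*)\subset T$. So is the corresponding coadjoint orbit $\Omega$. Let $G$ be the unipotent group with Lie algebra $\mn$. The stabilizer in $K\ltimes G$ of a point of $\Omega$ maps onto $K$ with unipotent kernel. By Mostow's second theorem it contains a conjugate of $K$. Hence $K$ fixes some $f\in\Omega$. This means that $J=I(f)$ and $\Gamma_f\subset\Gamma$. By Lemma \ref{weyl} we may identify $W$ with $\md_m$ as a $Q/\Gamma$-graded algebra.

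Let $u\in U(\mn)_\gamma$ represent a nonzero element of $Z$. Then $u-c\in I(f)$ for some $c\in\C^*$. The proper ideal $I(f)$ is graded by $Q/\Gamma_f$, again by Lemma \ref{weyl}. So $\gamma\in\Gamma_f$. Therefore $\Gamma=\Gamma_f$.

\emph{Step 3: condition (c) of Definition \ref{adm}.} The $\theta_j$ have a homogeneous common eigenvector $w\in\bar M$, say $\theta_jw=a_jw$. Put $y_j=\partial_j$ if $a_j$ is a negative integer, and $y_j=t_j$ otherwise. The identities
$$\partial^kt^k=(\theta+1)\cdots(\theta+k),\qquad t^k\partial^k=\theta(\theta-1)\cdots(\theta-k+1)$$
show that the vectors $y_1^{k_1}\cdots y_m^{k_m}w$, $k\in\Z_+^m$, are nonzero. They have distinct $\theta$-eigenvalues, so they are linearly independent. A nontrivial integer relation between the $\nu_j$ would put arbitrarily many of them in one component of $\bar M$. This is impossible, so (c) holds.

\emph{Step 4: condition (b).} By Lemma \ref{cone}(a), each $x\in\mn_\alpha$ with $\alpha\in\Gamma$ acts on $M$ as $f(x)z_\alpha$. So $B_\alpha\ne0$ for $\alpha\in\Sigma_f$. By Lemma \ref{degrees}, there are $k\ge1$ and $u\in U(\mn)_{-k\alpha}$ such that $u$ has nonzero image in $B$, and hence in $W$. By Lemma \ref{cone}(b), $-\alpha$ lies in the cone generated by $\Sigma_f$. As in the proof of Lemma \ref{qc}, the monoid generated by $\Sigma_f$ is then a group.

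\emph{Step 5: condition (a).} By Step 4 every $z_\gamma$ lies in $B$. So $Z=\tilde Z$, and $Z$ is spanned by its units. A root vector of $\ms$ acts on the domain $Z$ by a locally nilpotent derivation, and such a derivation kills all units. Hence $Z\subset B^{\ms}$. By complete reducibility, $B^\ms\cap[\ms,B]=0$. If $x\in[\ms,\mn]$ is homogeneous of degree $\alpha\in\Gamma$, its image $f(x)z_\alpha$ lies in this intersection, so $f(x)=0$. In the other degrees $f$ vanishes anyway. Thus $f$ is admissible.

Finally, a homogeneous $u\in U(\mn)$ kills $M$ if and only if $\pi_f(u)=0$, that is, if and only if $\Pi_f(u)=0$. Both ideals in the statement are $Q$-graded, so they are equal.
\end{proof}

\begin{theorem}\label{cusp}
Let $\mg$ be any finite dimensional Lie algebra. The quasi-cuspidal $\mg$-modules are exactly the modules $E(f,a,N)$ attached to admissible triples. The cuspidal ones are those attached to triples of full rank. All isomorphisms between them are given by Proposition \ref{iso}.
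\end{theorem}

\begin{proof}
By Propositions \ref{simple} and \ref{iso}, it remains to show that a quasi-cuspidal module $M$ has this form. Take $f$ from Proposition \ref{functional}, and identify $B$ with $\md_m\otimes\C[\Gamma_f]$. For $y\in\ms$, the operator $y-\Pi_f(y)$ on $M$ commutes with $B$. It follows that these operators form a representation of $\ms$. So $\mg'$ acts through $\Phi_f$, and $M$ is a graded simple module over $U(\ms)\otimes\md_m\otimes\C[\Gamma_f]$.

\emph{Step 1: factorization.} The $\theta_j$ and the subspace $\ms_0$ of the factor $U(\ms)$ commute and have degree zero. Choose a homogeneous common eigenvector $w$, and put $M'=(U(\ms)\otimes\md_m)w$. This space is spanned by common eigenvectors. If the eigenvalues of such a vector differ from those of $w$ by $\mu\in\bigoplus_iQ_i$ and $k\in\Z^m$, then its degree is
\begin{equation}\label{deg}
\deg w+\mu+\sum_jk_j\beta_j.
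\end{equation}
Hence the sum $M=\sum_\gamma e^\gamma M'$ is direct, and every $U(\ms)\otimes\md_m$-submodule of $M'$ is graded. So $M=M'\otimes\C[\Gamma_f]$, and $M'$ is simple.

The module $\md_mw$ is a quotient of a tensor product of modules $\md_1/\md_1(\theta-c)$, each of length at most two. So it contains a simple weight module $F$. Then $M'\cong N\otimes F$, where $N=\Hom_{\md_m}(F,M')$ is a simple $\ms$-module. By \eqref{deg}, $N$ is a Harish-Chandra module.

Thus $M\cong E(f,F,N)$ over $\mg'$. By \eqref{deg}, the actions of $D_x$ on the two sides differ by the scalar $\xi(\bar x)$, for a fixed $\xi$ in the complex span of $\Delta$. Replacing $f$ by $f+\hat\xi$, we get $M\cong E(f,F,N)$ over $\mg$.

\emph{Step 2: the factors.} Write $N=N_1\otimes\dots\otimes N_q$. For suitable signs, the support of $F\otimes\C[\Gamma_f]$ contains a translate of $\Gamma_f+\sum_j\Z_+(\pm\beta_j)$. Any finitely many translates of this set by elements of $P_f$ have a common point. If $\ms^i$ is active, the weights of $N_i$ differ by elements of $P_f$, by \eqref{direct}. So $\dim N_i\le\sup_\lambda\dim M_\lambda$, and this is finite by Lemma \ref{qc}.

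By \eqref{direct}, we can prescribe $\varphi\in Q_\R^*$ freely on one of the lattices $\Z\beta_j$ or $Q_i$, with $\ms^i$ inactive, and make it zero on the others and on $\Gamma_f$. By \eqref{wt}, condition (b) of Lemma \ref{qc} therefore passes from $M$ to each of the $m$ factors of $F$ and to each inactive $N_i$. This excludes the factors $\C[t]$ and $\C[t^{\pm1}]/\C[t]$, so $F=F(a)$ with $a\in(\C\setminus\Z)^m$. It also shows that each inactive $N_i$ is quasi-cuspidal.

Suppose such an $N_i$ is not cuspidal. Then some nonzero functional is bounded on its support, so a power of some nonzero root vector of $\ms^i$ annihilates $N_i$. The annihilator is stable under inner automorphisms, and $\ms^i$ is simple. So $\ms^i$ has a basis acting nilpotently on $N_i$. By the PBW theorem, $N_i$ is finite dimensional. Hence $(f,a,N)$ is an admissible triple.
\end{proof}

In particular $\mh$ acts diagonally on every cuspidal module, even when it does not act diagonally on $\mg$. If $\mg$ is solvable, all nonzero weight spaces of a cuspidal module have dimension one.

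\subsection{Simple Harish-Chandra modules}
A \emph{cuspidal pair} $(\varphi,V)$ consists of $\varphi\in Q_\R^*$ and a cuspidal $\mg^0_\varphi$-module $V$. Call two cuspidal pairs $(\varphi_1,V_1)$ and $(\varphi_2,V_2)$ \emph{linked} if there are $\psi\in Q_\R^*$ and a $\mg^0_\psi$-module $E=E(f,a,N)$ with the following properties. Both $\varphi_1(\alpha)$ and $\varphi_2(\alpha)$ have the sign of $\psi(\alpha)$ for each root with $\psi(\alpha)\ne0$, and $V_i\cong\Top_{\varphi_i}E$ for $i=1,2$. The proof below describes these two tops explicitly.

\begin{theorem}\label{main}
Let $\mg$ be any finite dimensional complex Lie algebra.
\begin{enumerate}[(a)]
\item The simple Harish-Chandra $\mg$-modules are exactly the modules
$$L_\varphi\big(E(f,a,N)\big),$$
where $\varphi\in Q_\R^*$ and $(f,a,N)$ is an admissible triple of full rank for $\mg_\varphi^0$.
\item For fixed $\varphi$, two triples give isomorphic modules if and only if they are related as in Proposition \ref{iso}.
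\item Two cuspidal pairs satisfy $L_{\varphi_1}(V_1)\cong L_{\varphi_2}(V_2)$ if and only if they are joined by a finite chain of linked pairs. In this case $\mg^0_{\varphi_1}=\mg^0_{\varphi_2}$, and $V_2$ is the tensor product of $V_1$ with a one-dimensional module.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The listed modules are simple Harish-Chandra modules by Proposition \ref{simple}. Conversely, let $M$ be one, and put $Y=C_M\cap(-C_M)$. Since $C_M$ is polyhedral, some $\varphi$ vanishes on $Y$ and is negative on $C_M\setminus Y$. After a small perturbation among such functionals, $\varphi$ vanishes on no root outside $Y$. By Lemma \ref{top}, $M\cong L_\varphi(V)$ with $C_V=Y$. As $Y$ contains all roots of $\mg_\varphi^0$, the module $V$ is cuspidal. Now apply Theorem \ref{cusp} to $\mg^0_\varphi$.

(b) This holds because $\Top_\varphi L_\varphi(V)\cong V$.

(c) Let $M=L_\varphi(V)$ for a cuspidal pair, and put $Y=C_M\cap(-C_M)$. By Lemma \ref{top}, $C_M\cap\ker\varphi=C_V$. This is a subspace containing $Y$, so it equals $Y$. It is also the span of the roots of $\mg^0_\varphi$. Hence
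\begin{equation}\label{levi}
\mg_\varphi^0=\bigoplus_{\alpha\in Q\cap Y}\mg_\alpha
\end{equation}
depends only on $M$, and $\varphi<0$ on $C_M\setminus Y$.

Suppose that two pairs are linked through $(\psi,E)$. The subspace $\Top_{\varphi_i}E$ of $L_\psi(E)$ is killed by $\mg^+_{\varphi_i}=\mg^+_\psi\oplus(\mg_\psi^0\cap\mg^+_{\varphi_i})$. So $L_{\varphi_i}(V_i)\cong L_\psi(E)$ for $i=1,2$.

Conversely, suppose that both pairs give $M$. Every $\psi$ on the segment from $\varphi_1$ to $\varphi_2$ is zero on $Y$ and negative on $C_M\setminus Y$. By Lemmas \ref{top} and \ref{qc}, $\Top_\psi M$ is quasi-cuspidal, with cone $Y$. By Theorem \ref{cusp} it has the form $E(f,a,N)$. Only finitely many points of the segment vanish on a root outside $Y$; call them exceptional. At any other point, $(\psi,\Top_\psi M)$ is a cuspidal pair. Subdivide the segment at nonexceptional points so that each piece contains at most one exceptional point. The ends of a piece are linked through that point, or through either end if there is none. This gives the chain.

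It remains to compare $V_1$ and $V_2$ for pairs linked through $E=E(f,a,N)$. By the first paragraph of (c), applied to $\mg^0_\psi$, we have $C_E=Y$. Write $E=N^\circ\otimes E^\circ$, where $N^\circ$ is the product of the finite dimensional $N_i$ belonging to inactive ideals, and $E^\circ$ is obtained by replacing these $N_i$ by trivial modules. By \eqref{direct}, the support of $E^\circ$ lies in one coset of $Q\cap Y$, and no root of these ideals lies in $Y$. By \eqref{levi}, $\varphi_i$ vanishes on none of their roots. So $\varphi_i$ selects a highest weight line $\C v_i\subset N^\circ$, and $V_i\cong\C v_i\otimes E^\circ$. This proves the last claim.
\end{proof}

We finally specialize to the symplectic oscillator algebra $\mj_n=\msp_{2n}\ltimes H_n$. Here $H_n=\C^{2n}\oplus\C z$ and $Q=\bigoplus_{i=1}^n\Z\epsilon_i$. If $\varphi$ vanishes on exactly $k$ of the $\epsilon_i$, then
$$(\mj_n)^0_\varphi=\mathfrak a_\varphi\oplus\mj_k,$$
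where $\mj_0=\C z$ and $\mathfrak a_\varphi$ is a sum of general linear Lie algebras of total rank $n-k$. For $\dot z\ne0$, let $N\otimes_{\dot z}F(a)$ be the $\mj_k$-module $E(f,a,N)$ with $f(z)=\dot z$ and $f(\C^{2k})=0$. Up to normalization, this is the tensor product module of \cite{LZ}.

\begin{cor}\label{jacobi}
Consider the simple Harish-Chandra $\mj_n$-modules on which $z$ acts as $\dot z$.
\begin{enumerate}[(a)]
\item If $\dot z=0$, they are killed by $H_n$.
\item If $\dot z\ne0$, they are exactly the modules $L_\varphi\big(V\otimes(N\otimes_{\dot z}F(a))\big)$. Here $\varphi$ is arbitrary, $V$ is a cuspidal $\mathfrak a_\varphi$-module, $N$ is a finite dimensional simple $\msp_{2k}$-module, and $a\in(\C\setminus\Z)^k$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\mathfrak a_\varphi\oplus\mj_k$, the algebra $\mn$ is the sum of $H_k$ and the center of $\mathfrak a_\varphi$. A functional $f$ is admissible exactly when $f(\C^{2k})=0$, and then $\Gamma_f=0$.

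If $f(z)=0$, then $m=0$ and $H_k$ kills $E(f,a,N)$. The simple $\msp_{2n}$-module with this top, with $H_n$ acting by zero, is then $L_\varphi(E(f,a,N))$ by Lemma \ref{top}.

If $f(z)\ne0$, then $m=k$. The simple ideals of $\mathfrak a_\varphi$ are inactive, and $\msp_{2k}$ is active when $k>0$. Full rank means that $V$ is cuspidal. Now use Theorem \ref{main}.
\end{proof}

Part (a) is \cite[Theorem 14]{LZ}. In part (b), the cases $k=n$, $k=0$ and $0<k<n$ are the three classes of \cite[Theorem 15]{LZ}. So the third class is also parabolically induced, and the corollary lists exactly its members. For a general $\mg$, Theorems \ref{cusp} and \ref{main} describe every simple Harish-Chandra module by a functional $\varphi$, an admissible functional $f$, a vector of nonintegral exponents, and finite dimensional or cuspidal modules over simple Lie algebras.

\begin{thebibliography}{LMZ2}

\bibitem[AG]{AG} L. Auslander, L. W. Green, $G$-induced flows, Amer. J. Math. 88 (1966), 43--60.

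\bibitem[DMP]{DMP} I. Dimitrov, O. Mathieu, I. Penkov, On the structure of weight modules, Trans. Amer. Math. Soc. 352 (2000), 2857--2869; erratum, 356 (2004), 3403--3404.

\bibitem[Di]{Di} J. Dixmier, Enveloping Algebras, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[D]{D} B. Dubsky, Classification of simple weight modules with finite-dimensional weight spaces over the Schr\"odinger algebra, arXiv:1309.1346.

\bibitem[Du]{Du} M. Duflo, Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques, Acta Math. 149 (1982), 153--213.

\bibitem[EK]{EK} A. Elduque, M. Kochetov, Graded simple modules and loop modules, arXiv:1601.03008.

\bibitem[Fe]{Fe} S. L. Fernando, Lie algebra modules with finite-dimensional weight spaces. I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[Fu]{Fu} V. Futorny, The weight representations of semisimple finite-dimensional Lie algebras, Ph.D. thesis, Kiev University, 1987.

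\bibitem[FGM]{FGM} V. Futorny, D. Grantcharov, V. Mazorchuk, Weight modules over infinite dimensional Weyl algebras, Proc. Amer. Math. Soc. 142 (2014), 3049--3057.

\bibitem[La]{La} M. Lau, Classification of Harish-Chandra modules for current algebras, Proc. Amer. Math. Soc. 146 (2018), 1015--1029.

\bibitem[LLW]{LLW} G. Liu, Y. Li, K. Wang, Irreducible weight modules over the Schr\"odinger Lie algebra in $(n+1)$ dimensional space-time, J. Algebra 575 (2021); arXiv:2001.01380.

\bibitem[LZ]{LZ} G. Liu, K. Zhao, The category of weight modules for symplectic oscillator Lie algebras, arXiv:1908.04534.

\bibitem[LMZ1]{LMZ1} R. L\"u, V. Mazorchuk, K. Zhao, On simple modules over conformal Galilei algebras, arXiv:1310.6284.

\bibitem[LMZ2]{LMZ2} R. L\"u, V. Mazorchuk, K. Zhao, Classification of simple weight modules over the 1-spatial ageing algebra, arXiv:1403.5691.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

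\bibitem[MZ]{MZ} V. Mazorchuk, K. Zhao, Graded simple Lie algebras and graded simple representations, arXiv:1504.05114.

\bibitem[Mo]{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956), 200--221.

\end{thebibliography}

\end{document}
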